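# Rational Solutions of Painlevé V from Flat Surfaces and the Distribution of Their Poles for Large Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zeros of the polynomial tau functions $\tau_n(t;K,\rho)$ of the fifth Painlevé equation. For fixed $K$ and fixed $\rho\notin\mathbb Z$, Balogoun and Bertola confined the rescaled zeros to an eye-shaped region. We let $K$ and the complex parameter $\rho$ grow proportionally to $n$, and we allow $\rho$ to be an integer or arbitrarily close to one. We label the zeros by the cells of a rectangle, find the limit of each of them, and obtain the region they fill and their density. In the bulk we prove quantization conditions with error $O(n^{-2+\eta})$, against a spacing of order $n^{-1}$. The proofs attach an explicit flat surface to each zero and use quasiconformal maps.

## 1 Introduction

Rational solutions of the Painlevé equations are built from special polynomials, whose zeros form nearly regular lattices in bounded regions of the plane. These patterns have been analyzed for Painlevé II [3, 7], Painlevé III [5] and Painlevé IV [6, 13, 14], mainly by two methods:

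1. steepest descent for a Riemann–Hilbert problem;
2. WKB analysis of a scalar equation attached to each zero.

Both methods require one to find the critical trajectories of a quadratic differential and to follow them as the parameters vary. Here we prescribe the trajectories, by gluing half-planes, strips and cylinders, and recover the position of the zero from the resulting surface.

**Rational solutions of PV.** For $K\in\mathbb Z$ and $\rho\in\mathbb C$, let
$$
\tau_n(t)=\det[\mu_{a+b-2}]_{a,b=1}^n,\qquad \mu_j=\oint_{|z|=2}z^{j+K}\Big(1-\frac1z\Big)^{\rho}e^{t/z}\,dz .
$$
Throughout, $m=n+K\ge1$ and $N=n+m$. The polynomial $\tau_n$ has degree $nm$. It is a tau function of Painlevé V, and its zeros correspond to poles of a rational solution [1, 8].

Balogoun and Bertola [1] keep $K$ and $\rho\notin\mathbb Z$ fixed. They show that the zeros of $\tau_n(ns)$ eventually lie in any neighbourhood of the closure of the "Eye of the Tiger" EoT. This is the domain containing $0$ and bounded by two arcs, joining $\pm2i$, of the curve
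$$
2\ln\Big|\frac{2+\sqrt{s^2+4}}{s}\Big|=\operatorname{Re}\sqrt{s^2+4}. \tag{1.1}
$$
They also derive quantization conditions inside EoT, without a complete error analysis or a rigorous rate. They leave open the cases in which $K$ or $\rho$ is proportional to $n$, and the case $\rho\in\mathbb Z$. To our knowledge, [1] is the strongest asymptotic result on this family.

**Results.** By complex conjugation we may assume $\operatorname{Im}\rho\ge0$. Section 2 labels the zeros as $t_{jk}=t_{jk}(\rho)$ by the *cells* $1\le j\le n$, $1\le k\le m$. Put
$$
\begin{gathered}
R(x)=x^2(x-t)^2+N^2(x-t)^2+\rho^2x^2+x(x-t)\big(2(\rho+n-m)x+E\big),\\
\lambda=\frac{\sqrt{R(x)}}{x(x-t)}\,dx .
\end{gathered}\tag{1.2}
$$
For real $n,m>0$, $0\le u\le n$ and $0\le v\le m$, an explicit flat surface (Section 3) singles out cycles $\mathcal A,\mathcal B$ and one solution $(t,E)$ of
$$
\oint_{\mathcal A}\lambda=4\pi i\,u,\qquad \oint_{\mathcal B}\lambda=4\pi i\,v. \tag{1.3}
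$$
We write $t=S(u,v;n,m,\rho)$. The function $S$ is continuous and homogeneous of degree one.

Call $(u,v)$ *regular* if $0<u<n$, $0<v<m$ and $\rho\notin\{v,-u,v-u\}$. Near a regular point, $S$ extends holomorphically in all its variables. At the other points $R$ has a multiple zero, and (1.3) is understood as a limit.

We consider any sequence of parameters such that, as $n\to\infty$,
$$
\frac Kn\to\kappa>-1,\qquad \frac\rho n\to\varrho\in\mathbb C,\qquad -\frac1n\ln\operatorname{dist}(\rho,\mathbb Z)\to\delta\in[0,\infty]. \tag{1.4}
$$
Set
$$
\mathcal R=[0,1]\times[0,1+\kappa],\qquad \mathsf s(u,v)=S(u,v;1,1+\kappa,\varrho),\qquad \mathcal E=\mathsf s(\mathcal R).
$$

**Theorem 1.1.** *Assume (1.4) with $\delta=0$.*

1. *If $(j/n,k/n)\to(u,v)\in\mathcal R$, then $t_{jk}/n\to\mathsf s(u,v)$. In particular, the zero set of $\tau_n(ns)$ converges to $\mathcal E$ in the Hausdorff metric.*
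2. *The map $\mathsf s$ is a diffeomorphism from the set of regular points onto an open set with closure $\mathcal E$.*
3. *The zero counting measure of $\tau_n(ns)$, divided by $n^2$, converges weakly to the measure on this open set with density*
$$
\Big(2|s|^2\iint_{\mathbb C}\frac{dA(x)}{|R(x)|}\Big)^{-1}\quad\text{at } s=\mathsf s(u,v).
$$
*Here $dA$ is area and $R$ is the quartic attached to $(u,v;1,1+\kappa,\varrho)$.*

Let $\Lambda(\rho)=\frac1{2\pi i}\ln(1-e^{2\pi i\rho})$, with the principal logarithm. At a regular point define
$$
\mathbf d=\begin{cases}(-1,0),&\varrho\in\mathbb R,\ \ \varrho<v<u+\varrho,\\ (0,1),&\varrho\in\mathbb R,\ \ 0<u+\varrho<v,\\ (0,0),&\text{otherwise.}\end{cases}
$$

**Theorem 1.2 (quantization conditions).** *Assume (1.4) with $\delta=0$, and let $(j/n,k/n)$ tend to a regular point. Then for every $\eta>0$,*
$$
t_{jk}=S\big((j-\tfrac12,k-\tfrac12)+\Lambda(\rho)\,\mathbf d;\,n,m,\rho\big)+O(n^{-1+\eta}).
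$$
*If $\varrho\notin\mathbb R$, the error is $O(n^{-1})$.*

Now let $\delta>0$, so that $\varrho$ is real. For $(u,v)\in\mathcal R$ with $u\ge-\varrho$ and $v\ge\varrho$, put $u_0=\min(u,v-\varrho)$. The point $(u,v)$ lies on the broken line
$$
(1,\,u_0+\varrho)\ \to\ (u_0,\,u_0+\varrho)\ \to\ (u_0,\,1+\kappa).
$$
Let $\gamma$ be its arclength parametrization with $\gamma(0)=(u,v)$, extended periodically to $\mathbb R$.

**Theorem 1.3 (transition at the integers).** *Assume (1.4) with $\delta>0$. Let $r$ be the integer nearest to $\rho$, and let $(j/n,k/n)\to(u,v)$. If $k\le r$ or $j\le-r$, then $t_{jk}/n\to\mathsf s(u,v)$. If $k>r$ and $j>-r$, then*
$$
\frac{t_{jk}}n\to\int_{\mathbb R}\mathsf s(\gamma(y))\,\frac{2\delta\,dy}{4\pi^2y^2+\delta^2}\quad(\delta<\infty),\qquad \frac{t_{jk}}n\to0\quad(\delta=\infty).
$$

**Corollary 1.4.** *If $\kappa=\varrho=0$, then $\mathcal E=\overline{\mathrm{EoT}}$. So for fixed $K$ and fixed $\rho\notin\mathbb Z$, the zeros fill the whole eye with the density above.*

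*For fixed $K$ and a fixed integer $\rho>0$, the polynomial $\tau_n(ns)$ has exactly $n\rho$ nonzero zeros when $n$ is large. They approach the right arc of $\partial\mathrm{EoT}$ and are equidistributed there with respect to $|\sqrt{s^2+4}\,ds/s|$. For a fixed integer $\rho<0$, the same holds with $m|\rho|$ zeros and the left arc.*

The second part explains the "eyelashes" plotted in [1].

**Remark 1.5 (earlier work).** The closest analogue is the work of Masoero and Roffelsen [13, 14] on generalized Hermite polynomials. They classify the zeros by Nevanlinna's theory of coverings and locate the bulk zeros by WKB. Vanishing Hankel determinants are used in a related way in [4].

Our surfaces $X_{jk}$ are instances of the differentials with one zero studied by Gendron and Tahar [9]. Quasiconformal comparisons of a similar kind appear in [2, 10].

The discriminant of $\tau_n$ and the role of hooks in the collisions at $t=0$ were described by Clarkson and Dunning [8]; see also [15]. For a single Laguerre polynomial, the dependence on $\delta$ was found by Kuijlaars and McLaughlin [11]. For $\rho=\pm1$, Corollary 1.4 concerns Padé approximants of $e^t$ and goes back to Saff and Varga [16].

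## 2 Flat surfaces and zeros of the tau function

### 2.1 From Hankel determinants to differentials

Let $f(w)=(1-w)^\rho e^{tw}=\sum c_lw^l$, with $c_l=0$ for $l<0$. The substitution $z=1/w$ gives $\mu_j=2\pi i\,c_{j+K+1}$. Hence $\tau_n$ is a constant multiple of
$$
\det[c_{m+a-b}]_{a,b=0}^{n-1}. \tag{2.1}
$$
This is a real polynomial in $(t,\rho)$ of total degree $nm$, and its coefficient of $t^{nm}$ is a nonzero constant [1, Section 2.1].

**Lemma 2.1.** *Let $P,Q$ be polynomials with $\deg P<m$, $\deg Q<n$ and $P(0)=Q(0)=1$. If $g:=Qf/P=1+O(w^N)$, then $\tau_n(t)=0$. For given $t$ and $\rho$ there is at most one such $g$.*

*Proof.* The coefficients of $w^m,\dots,w^{N-1}$ in $Qf$ vanish, so the matrix in (2.1) has a kernel. For two such pairs, $Q_1P_2-Q_2P_1$ is $O(w^N)$ and has degree less than $N$, so it is zero. ∎

**Definition 2.2.** Let $\operatorname{Im}\rho>0$ and $\ell_1,\dots,\ell_4\ge0$. The *frame* with these data has four pieces:

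- the closed upper and lower half-planes $H_+$ and $H_-$;
- the half-strip $\Sigma=\{\alpha+\beta\rho:\alpha\ge0,\ 0\le\beta\le1\}$;
- the half-cylinder $C_1=\{\rho z:\operatorname{Im}z\ge0\}/\rho\mathbb Z$.

They are glued by translations:

- $\partial C_1$ to the segment $[0,\rho]\subset\partial\Sigma$;
- the ray $(-\infty,0]\subset\partial H_+$ to $(-\infty,0]\subset\partial H_-$;
- the ray $[\ell_2,\infty)\subset\partial H_+$ to $\rho+[\ell_1,\infty)\subset\partial\Sigma$;
- the ray $[\ell_3,\infty)\subset\partial H_-$ to $[\ell_4,\infty)\subset\partial\Sigma$.

We add one point at the end of $C_1$ and one point $\infty$ at the common end of $H_\pm$ and $\Sigma$. The result is a disc bounded by four *sides*:
$$
I_1=\rho+[0,\ell_1],\quad I_2=[0,\ell_2]\subset\partial H_+,\quad I_3=[0,\ell_3]\subset\partial H_-,\quad I_4=[0,\ell_4]\subset\partial\Sigma .
$$
The side $I_i$ joins the *vertices* $a_i$ and $a_{i+1}$, with indices mod 4 and $a_1$ the point $0\sim\rho$ of $\Sigma$. Cut along the horizontal ray that enters $C_1$ from $a_1$, the set $\Sigma\cup C_1$ unfolds to a full horizontal strip of height $\operatorname{Im}\rho$. We call it *the strip*.

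For a cell $(j,k)$, take the frame with
$$
(\ell_1,\ell_2,\ell_3,\ell_4)=(j-1,\ m-k,\ n-j,\ k-1).
$$
Divide the sides into unit segments and identify all their endpoints to one point $O$. Attach an upward cylinder $\{\operatorname{Im}\xi\ge0\}/\mathbb Z$ to each loop coming from $I_1\cup I_3$. Attach a downward cylinder to each loop coming from $I_2\cup I_4$. With the ends added, we obtain a sphere $X_{jk}(\rho)$ with a differential $d\xi$, where $\xi$ is the coordinate in the pieces.

Let $w$ be the conformal coordinate on this sphere that equals $0$ at $O$, $1$ at the end of $C_1$, and $\infty$ at $\infty$. The form $2\pi i\,d\xi$ has a double pole at $\infty$ and residue $\rho$ at $1$. It has residue $1$ at the $n-1$ upward ends and residue $-1$ at the $m-1$ downward ends. Thus
$$
2\pi i\,d\xi=\Big(t+\frac{\rho}{w-1}+\frac{Q'}Q-\frac{P'}P\Big)dw=d\ln\frac{Qf}P, \tag{2.2}
$$
where $t\neq0$, and $P,Q$ have simple zeros, degrees $m-1$ and $n-1$, and $P(0)=Q(0)=1$. We define $t_{jk}(\rho):=t$.

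**Proposition 2.3.** *For $\operatorname{Im}\rho>0$, the numbers $t_{jk}(\rho)$ are distinct, they are all the zeros of $\tau_n$, and they are holomorphic in $\rho$.*

*Proof.* The cone angle at $O$ is $\sum(2\ell_i+1)\pi=2\pi N$. So (2.2) vanishes to order $N-1$ at $w=0$, and Lemma 2.1 gives $\tau_n(t_{jk})=0$.

By the same lemma, $t_{jk}$ determines the differential. The horizontal trajectories from $w=1$ to $\infty$ fill the strip, whose upper and lower finite sides have lengths $j-1$ and $k-1$. Hence $t_{jk}$ determines the cell, and we have found $nm$ distinct zeros.

For $\rho'$ near $\rho$, apply to the strip the real-linear map that fixes $1$ and sends $\rho$ to $\rho'$. This gives a quasiconformal map $X_{jk}(\rho)\to X_{jk}(\rho')$ fixing $w=0,1,\infty$, with dilatation tending to $1$. The zeros of $P$ and $Q$ therefore move continuously. So does $t=\rho+P'(0)-Q'(0)$. A continuous simple root is holomorphic. ∎

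As branches of an algebraic function without poles, the $t_{jk}$ extend continuously to real $\rho$. The reflection $\xi\mapsto\bar\xi$ gives the symmetry
$$
(j,k,n,m,\rho,t)\mapsto(k,j,m,n,-\bar\rho,-\bar t\,). \tag{2.3}
$$

### 2.2 Real parameters and monodromy

For real $\rho$ we define the frame by flattening $\Sigma$ to a ray, so that points of $\partial\Sigma$ with the same real part are glued together. If $\rho=0$, then $C_1$ is a point.

Let $r\in\mathbb Z$. Each cell $(j_0,k_0)$ with $k_0-j_0=r$ is the corner of an *$r$-hook*, which is the sequence of cells
$$
(n,k_0),\ (n-1,k_0),\ \dots,\ (j_0,k_0),\ (j_0,k_0+1),\ \dots,\ (j_0,m).
$$
The $r$-hooks partition the cells with $k>r$ and $j>-r$. We call the other cells *free*.

**Proposition 2.4.**

1. *The zeros of $\tau_n$ are simple for all $\rho\notin\mathbb Z$.*
2. *Continuation in $\rho$ once counterclockwise around $r$ fixes the free cells. It sends each cell of an $r$-hook to the next one, cyclically.*
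3. *We have $t_{jk}(r)\neq0$ if and only if $(j,k)$ is free.*

*Proof.* Let $\rho>0$, and suppose that the sets $\{0,\dots,k-1\}$ and $\rho+\{0,\dots,j-1\}$ are disjoint. Build $X_{jk}(\rho)$ from the flattened frame. Let $y$ be the piecewise linear function that equals $0$ on the first set and $1$ on the second, and is constant outside their convex hull.

In $X_{jk}(\rho+i\epsilon)$, cut $\Sigma$ along the graph of $\epsilon y$. Assign the two parts to the cylinders and half-planes vertically above and below them. Apply the shear $\xi\mapsto\xi+i\epsilon y(\operatorname{Re}\xi)$ to each piece of $X_{jk}(\rho)$ adjacent to $\Sigma$, continuing $y$ on $H_\pm$ by a constant to the left of the ray glued to $\Sigma$. This gives a $(1+O(\epsilon))$-quasiconformal homeomorphism $X_{jk}(\rho)\to X_{jk}(\rho+i\epsilon)$. As before, it follows that $t_{jk}(\rho)$ is the nonzero number attached to $X_{jk}(\rho)$ by (2.2).

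Suppose in addition that $\rho\notin\mathbb Z$. If $k-j<\rho$, then $\partial H_+$ carries $m-k$ unit loops. From left to right, $\partial H_-$ carries $n-j$ unit loops, one loop of non-integer length, and $j-j_*$ unit loops. Here $j_*$ is the least positive integer with $k-j_*<\rho$.

The exceptional loop bounds a chain of cylinders, each adjacent to the next, which ends in $C_1$. All other neighbours of $C_1$ are identical unit cylinders. This configuration does not depend on $j$, and it is isomorphic to its mirror image under $\xi\mapsto-\bar\xi$.

If $k-j>\rho$, the same description holds with $H_+$ and $H_-$ exchanged and with $(j,n)$ and $(k,m)$ exchanged. The role of $j_*$ is taken by the least integer $k_*$ with $k_*-j>\rho$.

In both cases the surface determines the cell. By Lemma 2.1 and (2.3), this proves part 1.

The reflection $\xi\mapsto-\bar\xi$ conjugates $t$ and reverses the order of the loops on $\partial H_\pm$. So for real $\rho\notin\mathbb Z$, complex conjugation acts on the cells as follows:

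- for each $k$, it reverses the sequence of cells with $k-j<\rho$;
- for each $j$, it reverses the sequence of cells with $k-j>\rho$.

The rule for $\rho<0$ follows from (2.3). Denote this involution by $\sigma_r$ when $r<\rho<r+1$. By Schwarz reflection, the monodromy around $r$ is $\sigma_r\sigma_{r-1}$.

The two involutions agree on the free cells. On a hook of length $L$, number the cells by $l=k-j-r$ modulo $L$, and let $l_0$ be the number of the first cell. Then $\sigma_r(l)\equiv l_0-l$ and $\sigma_{r-1}(l)\equiv l_0-1-l$. Their composition is $l\mapsto l+1$, which proves part 2.

For part 3 we may take $r\ge0$. The free cells are those with $k\le r$. They satisfy the disjointness assumption at $\rho=r$, so their zeros do not vanish. If $r<m$, there are $n(m-r)$ other cells. Each $c_l$ is divisible by $t^{\max(l-r,0)}$, so (2.1) is divisible by $t^{n(m-r)}$. Hence the zeros of all these cells vanish. ∎

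## 3 Construction of the function $S$

### 3.1 The model surface

Let $p=(u,v;n,m,\rho)$, with $n,m>0$ real. Take the frame with
$$
(\ell_1,\ell_2,\ell_3,\ell_4)=(u,\ m-v,\ n-u,\ v).
$$
Glue to its whole boundary a single half-cylinder $C_0$ of circumference $N$. Call the result $\widehat X(p)$. Its flat coordinates $\zeta$ are defined up to sign and translation.

For $\operatorname{Im}\rho>0$, this surface is a sphere. Flattening $\Sigma$ preserves the topology unless it glues together two points of $\partial\Sigma$ that were already identified. This happens in two cases. If $\rho=0$, only $C_1$ is pinched off, and it is a point. At the *exceptional point* $u=n$, $v=m$, $\rho=m-n$, the plane $H_+\cup H_-$ meets the rest in one point. There we set $S=0$.

In all other cases, let $x$ be the conformal coordinate on $\widehat X(p)$ that vanishes at the end of $C_0$ and satisfies $x\sim2\pi i\zeta$ at infinity in $H_+$. We define
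$$
S(p):=t:=x(\text{end of }C_1)\ne0 .
$$
We identify the vertices $a_i$ with their $x$-coordinates. They are distinct exactly when $p$ is regular.

Call $p$ *generic* if it is regular and $\operatorname{Im}\rho>0$. For generic $p$, each vertex has cone angle $3\pi$. The residues of $2\pi i\,d\zeta$ at $0$, $t$ and $\infty$ are, up to sign, $N$, $\rho$ and $\rho+n-m$. More precisely, $2\pi i\,d\zeta=(1+(\rho+n-m)/x+\cdots)\,dx$ at infinity. Therefore $2\pi i\,d\zeta=\pm\lambda$, with $\lambda$ as in (1.2) for some $E$, and
$$
R(x)=\prod_{i=1}^4(x-a_i),\qquad R(0)=N^2t^2,\qquad R(t)=\rho^2t^2. \tag{3.1}
$$

**Lemma 3.1.** *For generic $p$ with $N+|\rho|$ bounded, the numbers $t$, $a_i$ and $E$ are bounded, and*
$$
|\lambda|\ge c\prod_i\min(1,|x-a_i|)^{1/2}\,|dx|. \tag{3.2}
$$
*Two points at flat distance $d$ satisfy $|x-x'|\le C(d^{1/3}+d)$.*

*Proof.* Let $M=\max(|t|,|a_1|,\dots,|a_4|)$. On $|x|\le2M$ we have $|\lambda|\ge|R|^{1/2}|dx|/(6M^2)$. Along a path that reaches distance $D$ from its starting point $x_0$,
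$$
\int|R|^{1/2}|dx|\ge\int_0^D\prod_i\big|y-|a_i-x_0|\big|^{1/2}dy\ge cD^3 .
$$
The vertices are joined by paths of flat length at most $N$. Hence $|a_i-a_l|\le C(NM^2)^{1/3}$.

By (3.1), some vertex lies within $(NM)^{1/2}$ of $0$, and some vertex lies within $(|\rho|M)^{1/2}$ of $t$. Thus
$$
M\le C(NM^2)^{1/3}+(NM)^{1/2}+(|\rho|M)^{1/2},
$$
so $M$ is bounded. The coefficient of $x^2$ in $R$ then bounds $E$. Inequality (3.2) follows, and the same estimate along paths gives the last claim. ∎

**Proposition 3.2.** *The function $S$ is continuous on its whole domain. Away from the exceptional point, $E$ and the $a_i$ are continuous, and (3.1) and $2\pi i\,d\zeta=\pm\lambda$ hold.*

*Proof.* It suffices to consider a sequence of generic points $p_\nu\to p$. Parametrize each piece of $\widehat X(p_\nu)$ by a fixed piece, using affine maps that converge with $p_\nu$. By Lemma 3.1 the coordinates $x_\nu$ are equicontinuous and locally bounded on the closed pieces.

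Any subsequential limit $x_*$ respects the gluings of $\widehat X(p)$. It is holomorphic inside the pieces, and across the seams by Morera's theorem. It is bounded on $C_0$ and $C_1$, and it grows at most linearly at infinity.

The value of $x_\nu$ at the end of a cylinder is its mean over the boundary circle. So $x_*$ vanishes at the end of $C_0$ and equals $\lim t_\nu$ at the end of $C_1$. At the exceptional point, $x_*$ is constant on the compact component, so $t_\nu\to0$.

It remains to check the normalization at infinity. Formula (1.2) gives $|R|\le C(1+|x|)^2\max(|x|,|x-t|)^2$. We combine this with Koebe's one-quarter theorem on the disc of radius $y$ about $iy\in H_+$. At $\zeta=iy$ we get
$$
c\,\frac{\min(|x_\nu|,|x_\nu-t_\nu|)}{1+|x_\nu|}\le\Big|\frac{dx_\nu}{d\zeta}\Big|\le\frac4y\min(|x_\nu|,|x_\nu-t_\nu|).
$$
Hence $1+|x_\nu(iy)|\ge c'y$, and so $x_\nu'(iy)=2\pi i+O(1/y)$ uniformly in $\nu$. Therefore $x_*$ is the normalized coordinate of $\widehat X(p)$. ∎

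### 3.2 Periods and injectivity

Let $p$ be regular. Push $I_1$ and $I_4$ slightly into $C_0$, keeping their endpoints fixed. The two arcs meet only at $a_1$. Their lifts $\mathcal A,\mathcal B$ to the elliptic curve of $\sqrt R$ therefore form a homology basis. With suitable orientations they satisfy (1.3).

**Proposition 3.3.** *Near a regular point, $S$ extends holomorphically in all variables. The real Jacobian of $(u,v)\mapsto S$ has absolute value $2|S|^2\iint_{\mathbb C}dA/|R|$.*

*Proof.* The cycles are locally constant, by the uniform convergence in the preceding proof. The periods are holomorphic in $(t,E,n,m,\rho)$. Near $\rho=0$, where $t$ meets $a_1$, we use fixed loops that also enclose $t$. This only adds $\pm2\pi i\rho$ to the periods.

We have $\partial_E\lambda=dx/(2\sqrt R)$. For $\rho\ne0$, the only poles of $\partial_t\lambda$ are the two points over $t$. Its principal parts there are $\pm\rho\,dx/(x-t)^2$, while $\partial_E\lambda=\pm dx/(2\rho t)$ at these points. Riemann's bilinear relation gives
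$$
\det\frac{\partial\big(\oint_{\mathcal A}\lambda,\oint_{\mathcal B}\lambda\big)}{\partial(t,E)}=\pm\frac{2\pi i}{t}. \tag{3.3}
$$
By continuity this also holds for $\rho=0$.

The implicit function theorem now gives the extension, together with
$$
\partial_uS=\pm t\oint_{\mathcal B}\frac{dx}{\sqrt R},\qquad \partial_vS=\mp t\oint_{\mathcal A}\frac{dx}{\sqrt R}.
$$
Finally, the period parallelogram of $dx/\sqrt R$ has area $2\iint dA/|R|$. ∎

**Proposition 3.4.** *For fixed $n,m,\rho$, the map $(u,v)\mapsto S$ is injective on the regular points.*

*Proof.* If a local homeomorphism takes the same value at two points, then every uniformly close continuous map is also non-injective. So we may assume $\operatorname{Im}\rho>0$. The argument is a potential-theoretic version of the uniqueness in Lemma 2.1.

Let $\Omega\ni0$ be the interior of $C_0$ in the $x$-plane. Let $G$ be $2\pi$ times the flat distance to $\partial\Omega$ inside $\Omega$, and zero outside. Let $\nu^+$ be flat arclength on $I_1\cup I_3$, and $\nu^-$ flat arclength on $I_2\cup I_4$. Their masses are $n$ and $m$. Put
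$$
U^\pm(x)=\int\ln|1-x/y|\,d\nu^\pm(y).
$$
Comparing Laplacians and growth gives
$$
U^++U^-=G+N\ln|x|+\text{const}. \tag{3.4}
$$
Consider the form equal to $2\pi i\,d\zeta$ on the frame and to $0$ on $\Omega$. It has the same jumps across the sides as $2\partial(U^+-U^-)$. The difference is therefore rational, and its poles identify it as $(1+\rho/(x-t))\,dx$. So near $0$,
$$
U^+-U^-=-\operatorname{Re}\big(x+\rho\ln(1-x/t)\big). \tag{3.5}
$$

Now take two surfaces with the same $t$, marked by subscripts $1$ and $2$. Let $\Omega_0$ be the component of $\Omega_1\cap\Omega_2$ containing $0$. Define
$$
W=\max(U_1^++U_2^-,\ U_2^++U_1^-),\qquad V=W-N\ln|x|-\mathbf 1_{\Omega_0}\min(G_1,G_2).
$$
By (3.5), the two entries of the maximum agree on $\overline{\Omega_0}$. The function $V$ is bounded and continuous on $\mathbb C\setminus\{0\}$, and it is subharmonic off $\partial\Omega_0$.

Let $y\in\partial\Omega_0$ be different from all the vertices. By symmetry we may suppose that $y\in\partial\Omega_2$ and $y\notin\operatorname{supp}\nu_2^+$. By (3.4),
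$$
V\ge U_1^++U_2^--N\ln|x|-G_2=U_1^+-U_2^++\text{const},
$$
with equality at $y$. The right side is subharmonic near $y$, so $V$ satisfies the sub-mean inequality at $y$. The finitely many remaining points are removable. Thus $V$ is bounded and subharmonic on $\mathbb C$, hence constant.

Since $W$ is harmonic on $\Omega_0$, the function $\min(G_1,G_2)$ is harmonic on $\Omega_0\setminus\{0\}$. It therefore equals one of the two functions there, say $G_1$. Then $G_1=0$ on $\partial\Omega_0$, so $\Omega_0=\Omega_1$. By (3.4) and $W(0)=0$, we obtain $W=U_1^++U_1^-$ everywhere.

It follows that $U_2^\pm\le U_1^\pm$, with equality at $0$. The maximum principle gives equality near $0$. Since $\lambda=\pm2\partial G$ there, the two quadratic differentials $\lambda^2$ coincide. So do the lengths $u$ and $v$ of the finite sides of their strips. ∎

Propositions 3.2–3.4 prove part 2 of Theorem 1.1.

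**Remark 3.5.** The boundary of $\mathcal E$ lies in the image of the non-regular points. If $s\in\partial\mathcal E$ and $s\neq0$, then $R=(x-c)^2(x-a)(x-b)$, where
$$
c^2ab=(2+\kappa)^2s^2,\qquad (s-c)^2(s-a)(s-b)=\varrho^2s^2,\qquad 2c+a+b=2(s-\varrho+\kappa).
$$
Moreover $\operatorname{Re}\int_a^c\lambda=0$ along the sides. This integral is elementary, and these equations generalize (1.1).

## 4 Asymptotic analysis: non-real $\rho$

We use the coordinate $x=t_{jk}w$ on $X_{jk}(\rho)$, and we let $g=Qf/P$. The following lemma is proved in Appendix A.

**Lemma 4.1.** *Let $h\ge1$ and $\operatorname{Im}\rho\ge2h+2$. There is a quasiconformal homeomorphism*
$$
\phi:\widehat X(j-\tfrac12,k-\tfrac12;n,m,\rho)\to X_{jk}(\rho),
$$
*with dilatation bounded by an absolute constant, that sends $0,S,\infty$ to $0,t_{jk},\infty$ and has the following properties.*

1. *At flat distance greater than $h+2$ from the sides, $\phi$ is conformal. On the part of this set in the frame, it is a translation in flat coordinates. In particular, $\phi(x)=x+O(1)$ at infinity.*
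2. *Let $B$ be a flat disc that lies at distance greater than $h+2$ from all the sides, or is centred on one side and lies at such a distance from the other three. Then there is a holomorphic function $Z$ on $\phi(B)$ such that $e^{2\pi iZ}$ is a Möbius transform of $g$ and $Z\circ\phi=\zeta+O(e^{-2\pi h})$.*

**Corollary 4.2.**

1. *For all $\rho\in\mathbb C$, the zeros of $\tau_n$ satisfy $|t|\le C(N+|\rho|)$ with an absolute constant $C$.*
2. *Assume (1.4), $h=o(n)$ and $\operatorname{Im}\rho\ge2h+2$. Then $\phi(nx)/n\to x$ locally uniformly. In particular, part 1 of Theorem 1.1 holds when $\operatorname{Im}\rho\ge4$.*

*Proof.* Let $\operatorname{Im}\rho\ge4$ and $h=1$. By Lemma 3.1 and homogeneity, $\phi$ is conformal outside a disc of radius $C(N+|\rho|)$ containing $0$ and $S$. Since $\phi$ is univalent there and $\phi(x)\sim x$, the image of the disc has diameter at most $4C(N+|\rho|)$. This image contains $0$ and $t_{jk}$, which proves the bound for $|\operatorname{Im}\rho|\ge4$.

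In the strip $|\operatorname{Im}\rho|\le4$, consider $\ln\max|t|-\ln|\rho+i(N+8)|$, where the maximum is over the zeros. This function is subharmonic. It is bounded above because (2.1) has total degree $nm$. The Phragmén–Lindelöf principle now gives part 1.

The maps $\phi(nx)/n$ fix $0$ and are uniformly quasiconformal. Outside a fixed disc they are conformal and of the form $x+O(1)$. So they form a normal family whose limits are quasiconformal homeomorphisms.

After rescaling, their Beltrami coefficients are supported on sets of flat area $O(h/n)$. By (3.2), the Euclidean area of these sets tends to zero. Every limit is therefore conformal, by the convergence theorem for Beltrami coefficients [12, Chapter IV]. The normalization makes it the identity. The last claim follows on taking $h=1$ and using Proposition 3.2. ∎

**Proof of Theorem 1.2 for $\operatorname{Im}\varrho>0$.** The form (2.2) has its only zero at the origin. So, with $t=t_{jk}$,
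$$
\frac{dg}{dx}=\text{const}\cdot\frac{x^{N-1}(x-t)^{\rho-1}e^x}{P(x/t)^2}.
$$
The Schwarzian derivative $\{g,x\}$ is regular at the simple poles of $g$. Its expansions at $0$, $t$ and $\infty$ show that, for some value of $E$ in (1.2),
$$
-2\{g,x\}=\frac{R(x)}{x^2(x-t)^2}-\frac1{x^2}-\frac1{(x-t)^2}. \tag{4.1}
$$
Put $y=x/n$. Let $\widetilde\lambda$ be the differential (1.2) in the variable $y$, with $(n,m,\rho,t,E)$ replaced by $(1,m/n,\rho/n,t/n,E/n^2)$.

On the limiting model surface, represent $\mathcal A$ and $\mathcal B$ by loops that avoid the vertices and the poles. Cover them by finitely many small flat discs, each either disjoint from the sides or centred on one side. For large $n$, part 2 of Lemma 4.1 applies to the corresponding discs with $h=\ln n$. On each disc,
$$
-2\{g,y\}=(2\pi i\,Z')^2-2\{Z,y\}.
$$
By Corollary 4.2, $Z/n$ converges locally uniformly to a flat coordinate of the limiting surface. That coordinate has nonvanishing derivative, so $\{Z,y\}=O(1)$. Comparing with (4.1), we find along the loops
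$$
\widetilde\lambda=\frac{2\pi i}n\,dZ+O(n^{-2})\,dy .
$$
In particular, $(t/n,E/n^2)$ converges to the pair $(t,E)$ of the limiting surface.

Now add the increments of $Z$ around each loop, using $Z\circ\phi=\zeta+O(n^{-2\pi})$. We obtain
$$
\oint_{\mathcal A}\widetilde\lambda=\frac{4\pi i(j-\frac12)}n+O(n^{-2}),\qquad \oint_{\mathcal B}\widetilde\lambda=\frac{4\pi i(k-\frac12)}n+O(n^{-2}).
$$
By (3.3) and the inverse function theorem, $t_{jk}=S(j-\frac12,k-\frac12;n,m,\rho)+O(n^{-1})$. ∎

The estimate holds along every convergent sequence. It is therefore uniform on compact sets of generic rescaled parameters.

## 5 Asymptotic analysis: crossing the real axis

In this section $\varrho$ is real, and $r$ is an integer nearest to $\operatorname{Re}\rho$. We transfer the results of Section 4 by analytic continuation in $\rho$.

### 5.1 Proof of Theorems 1.1 and 1.3

Let $(j/n,k/n)\to(u,v)$. By Proposition 2.4 and Corollary 4.2, the functions $z\mapsto t_{jk}(r+z)/n$ are holomorphic and uniformly bounded on the universal cover of
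$$
\{z\neq0:\ |\operatorname{Re}z|<1,\ |\operatorname{Im}z|<5\}.
$$
On the part $\operatorname{Im}z>4$ of the initial sheet, they converge to the constant $\mathsf s(u,v)$. Vitali's theorem gives
$$
t_{jk}(r+z)/n\to\mathsf s(u,v)\quad\text{locally uniformly on the cover.} \tag{5.1}
$$
Since this holds for every convergent sequence of cells, it is uniform in the cell. Together with Corollary 4.2, it settles the case $|\rho-r|\ge\frac12$.

Suppose that $|\rho-r|<\frac12$. For a free cell, $t_{jk}$ is single-valued and bounded near $r$, hence holomorphic at $r$. The maximum principle and (5.1) give $t_{jk}(\rho)/n\to\mathsf s(u,v)$.

For a cell on a hook of length $L$, consider
$$
F(z)=\frac1n\,t_{jk}\big(r+\tfrac12e^{2\pi iz}\big),\qquad \operatorname{Im}z\ge0,
$$
continued from $0<\operatorname{Re}z<\frac12$. It is holomorphic, uniformly bounded and $L$-periodic.

By Proposition 2.4 and (5.1), on each interval $[l,l+1]$ with $l\in\mathbb Z$, the function $F$ is within $o(1)$ of the value of $\mathsf s$ at the rescaled cell $l$ steps further along the hook. This holds uniformly in $l$. Since $F$ is continuous, $\mathsf s$ takes equal values at the two ends of the limiting hook. Hence $F(ny)\to\mathsf s(\gamma(y))$ locally uniformly on $\mathbb R$.

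If $\delta<\infty$, our value of $\rho$ corresponds to a point $z$ with $z/n\to i\delta/(2\pi)$. Poisson's formula then gives the limit $\mathsf s(u,v)$ when $\delta=0$, and the integral in Theorem 1.3 when $\delta>0$.

By part 3 of Proposition 2.4, $F$ is a holomorphic function of $e^{2\pi iz/L}$ that vanishes at the origin. Schwarz's lemma gives
$$
|t_{jk}|/n\le C\,|2(\rho-r)|^{1/L}.
$$
Since $L\le N$, the right side tends to zero when $\delta=\infty$.

This proves Theorem 1.3 and part 1 of Theorem 1.1. By part 1, the normalized counting measures converge to the push-forward of Lebesgue measure on $\mathcal R$ under $\mathsf s$. The non-regular points have measure zero, so Propositions 3.3 and 3.4 give part 3. ∎

**Remark 5.1.** If $-1<\varrho<1+\kappa$ and $\varrho\ne\kappa$, then $\mathcal E$ has a hole containing the origin. Indeed, $\mathcal R$ contains no exceptional point, so $0\notin\mathcal E$. By the argument principle applied to $F$, the closed curve $\mathsf s\circ\gamma$ winds around $0$.

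### 5.2 Proof of Theorem 1.2 for real $\varrho$

Cut the plane along the downward vertical rays from the integers. On the cut plane, $\Lambda$ is holomorphic and $|\operatorname{Re}\Lambda|<\frac12$. The zeros $t_{\mathbf c}$, indexed by cells $\mathbf c$, continue to this plane from the upper half-plane. The smooth curve
$$
\mathcal C=\{(z,q)\in\mathbb C^2:\ e^{2\pi iz}+e^{2\pi iq}=1\}
$$
consists of the sheets $q=l+\Lambda(z)$, $l\in\mathbb Z$. Crossing a cut from left to right leads from sheet $l$ to sheet $l+1$.

Fix a small $\epsilon>0$ and any $\theta\in(0,1)$. Put
$$
z_1=\frac{z-\operatorname{Re}\rho}{\epsilon n},\qquad z_2=\frac q{\epsilon n},\qquad y_i=\operatorname{Im}z_i .
$$
Let $\mathcal C_n$ be the compact part of $\mathcal C$ where $|z_1|^2+|z_2|^2\le1$ and $y_1\le\theta$. On sheet $l$ define
$$
D(z,q)=t_{(j,k)+l\mathbf d}(z)-S\big((j-\tfrac12,k-\tfrac12)+q\,\mathbf d;\,n,m,z\big).
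$$
For small $\epsilon$, the second term is defined by Proposition 3.3. The limit point is regular, so Proposition 2.4 shows that each integer involved acts on each cell involved by the shift $\mathbf d$. Thus $D$ is holomorphic on $\mathcal C_n$.

By Corollary 4.2, $D=O(n)$. Where $y_1=\theta$, the quantity $\Lambda(z)$ is exponentially small, and Section 4 gives $D=O(n^{-1})$.

We interpolate between these bounds with the harmonic function
$$
\Theta=\operatorname{Re}(z_1^2+z_2^2)+4(y_2-2y_1+3\theta).
$$
On $\mathcal C$, the two largest of the numbers $|e^{2\pi iz}|$, $|e^{2\pi iq}|$ and $1$ differ by a factor of at most $2$. Hence $(y_1,y_2)$ lies within $O(1/n)$ of one of the three rays $(y,0)$, $(0,y)$, $(-y,-y)$ with $y\ge0$. On the parts of these rays with $y\le1$ and $y_1\le\theta$, direct substitution gives
$$
4(y_2-2y_1+3\theta)\ge2(y_1^2+y_2^2)+2\theta .
$$
So $\Theta\ge|z_1|^2+|z_2|^2$ on $\mathcal C_n$ for large $n$. In particular, $\Theta\ge0$ on $\mathcal C_n$, and $\Theta\ge1$ on the spherical part of its boundary. Therefore
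$$
\ln|D|\le C+(2\Theta-1)\ln n
$$
on the boundary of $\mathcal C_n$, and on all of $\mathcal C_n$ by the maximum principle.

Since $\varrho$ is real and $\delta=0$, we have $z_1,z_2\to0$ at the point $(\rho,\Lambda(\rho))$. There $\Theta\to12\theta$, and so $D=O(n^{-1+25\theta})$. As $\theta$ is arbitrary, the theorem follows. ∎

### 5.3 The Eye of the Tiger: proof of Corollary 1.4

Take $n=m=1$ and $\rho=0$ in the model, so that
$$
\lambda^2=\Big(1+\frac4{x^2}+\frac E{x(x-t)}\Big)dx^2 .
$$
If $uv=0$, the surface consists of $H_+$ and $H_-$, each glued to $C_0$ along $[0,1]$. The point $t$ is $1-u\in\partial H_-$ when $v=0$, and $1-v\in\partial H_+$ when $u=0$. It is not a pole of $\lambda^2$, so $E=0$.

A primitive of $\lambda=\sqrt{x^2+4}\,dx/x$ is
$$
\sqrt{x^2+4}-2\ln\frac{2+\sqrt{x^2+4}}{x}.
$$
By (1.1), the interior of $C_0$ is therefore EoT. Deep in $H_-$ we have $\operatorname{Re}x\to+\infty$. Thus $\mathsf s(\cdot,0)$ traces the right arc of $\partial\mathrm{EoT}$ and $\mathsf s(0,\cdot)$ traces the left arc, both by flat arclength.

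The reflection $\zeta\mapsto\bar\zeta$ gives $\mathsf s(u,v)=-\overline{\mathsf s(v,u)}$. The points $(1,y)$ and $(y,1)$ give the same surface: $\partial C_0$ is folded along a length $y$, and it is glued to each of $H_\pm$ along a length $1-y$. So the diagonal and the two remaining edges of $\mathcal R$ are mapped into $i\mathbb R$.

Consequently $\partial\mathcal E\subset\partial\mathrm{EoT}\cup i\mathbb R$. The set $\mathcal E$ is compact, is the closure of a nonempty open set, and is symmetric about $i\mathbb R$. Hence $\mathcal E=\overline{\mathrm{EoT}}$.

For a fixed integer $\rho>0$, Proposition 2.4 shows that the nonzero zeros are the $t_{jk}$ with $k\le\rho$. By Theorem 1.3, they satisfy $t_{jk}/n=\mathsf s(j/n,0)+o(1)$ uniformly in $j$. This is the stated equidistribution. The case $\rho<0$ follows from (2.3). ∎

## 6 Conclusion

Any sequence with $m\asymp n$ and $\rho=O(n)$ has a subsequence satisfying (1.4). Theorems 1.1 and 1.3 therefore describe all limiting zero distributions in this range.

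Theorem 1.2 covers only regular points. Near the boundary of $\mathcal E$, and near the interior curves where the elliptic curve degenerates, we locate $t_{jk}$ only up to $o(n)$. Our quantization conditions keep $K$ and $\rho$ inside the curve, whereas those of [1] move them into a Szegő function. We have not matched the two term by term. The rational solutions built from generalized Umemura polynomials are not treated here.

## A The quasiconformal map

We prove Lemma 4.1. Cut both surfaces along the four horizontal rays of the frame that issue from the vertices, and along the middle line of the strip. Also cut $C_0$ along the vertical rays from the vertices. Each surface falls into four parts, one for each side.

Consider a side of integer length $\ell$ in $X_{jk}$. The corresponding model side has length $\ell+\frac12$. After a rotation by $\pi$ if necessary, the two parts are:

- in $X_{jk}$, the upper half-plane with $\ell$ downward unit cylinders attached along $[0,\ell]$;
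- in the model, the set $\{\beta\ge0\}\cup\{-\frac14\le\alpha\le\ell+\frac14\}$, where $\zeta=\alpha+i\beta$.

For $I_1$ and $I_4$, both half-planes are truncated at height $\frac12\operatorname{Im}\rho\ge h+1$.

**The middle.** Put
$$
\psi(\zeta)=\frac i{2\pi}\ln\big(1+e^{-2\pi i\zeta}\big),\qquad \psi_0(\zeta)=\frac i{2\pi}e^{-2\pi i\zeta}.
$$
The function $\psi$ maps $0<\alpha<\frac12$ conformally onto $0<\operatorname{Re}\xi<\frac12$. It sends $i\infty$, $-i\infty$ and $\frac12$ to $i\infty$, $0$ and $-i\infty$.

By reflection, $\psi$ extends to a conformal map of $0\le\alpha\le\ell$ onto the portion $0\le\operatorname{Re}\xi\le\ell$ of the first part, cylinders included. The half-integers go to the ends of the cylinders, and the lower end goes to $O$.

With their derivatives, $\psi-\zeta=O(e^{-2\pi\beta})$ for $\beta\ge1$, and $\psi/\psi_0-1=O(e^{2\pi\beta})$ for $\beta\le-1$. Let $\chi$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and be linear in between. Define $\psi_h=\psi$ for $|\beta|\le1$, and
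$$
\psi_h=\zeta+\chi(\beta-h)(\psi-\zeta)\quad(\beta\ge1),\qquad \psi_h=\psi_0+\chi(-\beta-h)(\psi-\psi_0)\quad(\beta\le-1).
$$
We set $\phi=\psi_h$ on $0\le\alpha\le\ell$.

**The ends.** The portion $\alpha\le0$ of the model part must be mapped onto the quadrant $\operatorname{Re}\xi\le0\le\operatorname{Im}\xi$. We set
$$
\phi=\begin{cases}\zeta,&\alpha\le-1,\\ \zeta+\chi(-\alpha)(\psi_h-\zeta),&\beta\ge1,\\ \psi_0+\chi(-4\alpha)(\psi_h-\psi_0),&\beta\le-1.\end{cases}
$$
Note that $\psi_0$ maps the line $\alpha=-\frac14$ into the negative real axis. This is the source of the half-integers in Theorem 1.2.

What remains is a fixed L-shaped hexagon. Map its boundary arc $[-1,-\frac14]\cup[-\frac14,-\frac14-i]$ linearly in arclength onto $[-1,-e^{-2\pi}/(2\pi)]$. The boundary of the hexagon is then mapped piecewise smoothly onto a Jordan curve without cusps, independently of $h$ and $\ell$. Fix one bi-Lipschitz extension to the interior. At the other end, $\alpha\ge\ell$, use the mirror image of this construction.

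**Verification.** Since $e^{-2\pi}<1/500$, each interpolation has the form $\zeta+\varepsilon(\zeta)$ or $\psi_0(\zeta+\varepsilon(\zeta))$, where $\varepsilon$ has Lipschitz constant less than $\frac12$ and the perturbation preserves the bounding vertical lines. So the map on each part is a homeomorphism with absolutely bounded dilatation.

The boundary values on all the cuts from the vertices are given by the same function of arclength. On the middle line of the strip, both adjacent maps are the same translation. The four maps therefore glue to a quasiconformal homeomorphism. It is conformal outside the rectangles $-1\le\alpha\le\ell+1$, $|\beta|\le h+1$, and it equals $\xi=\zeta$ on the rest of the frame. This gives property 1.

For property 2, note that $e^{2\pi i\xi}$ is locally a constant multiple of $g^{\pm1}$. There are three kinds of disc.

- If $B$ lies in the frame, take $Z=\xi$.
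- If $B$ is centred on a side, it lies in $0<\alpha<\ell$. Take $Z=\psi^{-1}$, so that $e^{-2\pi iZ}=e^{-2\pi i\xi}-1$ and $Z\circ\psi_h=\zeta+O(e^{-2\pi h})$.
- If $B$ lies in $C_0$, then $\phi$ is given there by $\xi=\psi_0(\zeta)$, with $\xi(O)=0$. Define $Z$ by $e^{-2\pi iZ}=e^{-2\pi i\xi}-1$. Again $Z\circ\phi=\zeta+O(e^{-2\pi h})$. ∎
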